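# A short proof of uniform consistency in the degree-corrected Cox model for dynamic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degree-corrected Cox model describes time-stamped directed interactions through $2n-1$ node-specific functions and a fixed number of regression functions. Chen et al. (2023) estimate these functions by local estimating equations, and their main theorem states that the estimator exists and is uniformly consistent. Their proof profiles out the node parameters and relies on an approximate inverse of the Jacobian and on the Newton–Kantorovich theorem. In this paper, we give a short proof that needs none of these tools. One summation of the linearized equations bounds the error in mean square, and each node's own equation then bounds it in the maximum norm. The argument also gives a weaker growth condition, faster rates and uniqueness. We state the regularity that the original proof uses implicitly, and show by examples that it cannot be omitted.

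## 1 Introduction

Messages, trades and collaborations are often recorded together with the times at which they occur. Such data form a dynamic network, and it is natural to attach a counting process to each ordered pair of nodes. Perry and Wolfe (2013) used a Cox-type intensity for this purpose, and Kreiß et al. (2019) let the regression coefficients vary in time. Chen et al. (2023) added time-varying sender and receiver effects for every node. The basic result of their theory, Theorem 1, gives existence and uniform consistency of a kernel estimator whose dimension grows with the network. The model is taken up again in arXiv:2507.19868; all our comparisons refer to the 2023 paper.

Maximum-norm bounds for node parameters are usually obtained by following an iteration. Chatterjee et al. (2011) analyzed a fixed point map, and Yan et al. (2016) combined Newton's method with an entrywise approximation of the inverse information matrix. When covariates are present, the node and regression parameters are treated in separate stages (Graham, 2017; Yan et al., 2019; Wang et al., 2022). Newton iterates and approximate inverses are also the tools of the recent papers by Wu et al. (2026) and Yan et al. (2026). Chen et al. (2023) follow this route. They use six lemmas, a profiled estimating function, a Donsker theorem and two applications of the Newton–Kantorovich theorem. Their equations involve two bandwidths and in general are not the gradient of an objective function, so a direct appeal to concavity is not available.

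In this article, we treat all parameters at once, with three elementary lemmas. We make three contributions. First, we prove a stability inequality for the whole system without inverting any matrix. It gives existence, uniqueness and both rates in a few lines. Second, the bounds improve. The factors $e^{19q_n}$, $e^{13q_n}$ and $e^{7q_n}$ in the original hypothesis and rates become $e^{5q_n}$, $e^{5q_n}$ and $e^{3q_n}$. Third, we clarify the hypotheses. The original proof uses regularity of the kernel and the covariates that is not among its five listed conditions, and the theorem is false without it. We assume this regularity in a weaker form.

The individual devices have precedents. Deducing the existence of a root from a lower bound on the increments of an estimating function is the method of Chen, Hu and Ying (1999). We implement it by minimizing the residual, as in the textbook proof of the inverse function theorem (Spivak, 1965). Using an $\ell_2$ bound as the input to an entrywise bound is familiar from ranking (Chen, Fan, Ma and Wang, 2019). Removing node effects by differencing over four nodes goes back at least to Graham (2017) and Jochmans (2018). We also use the variance bound for $U$-statistics of Hoeffding (1948), and integration by parts for smoothed counting processes as in Ramlau-Hansen (1983).

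Sections 2 and 3 recall the model and the estimator. Section 4 states the conditions and the theorem, and gives examples. Section 5 concludes. Complete proofs are in the supplementary material that follows the references.

## 2 Degree-corrected Cox network model

Write $[n]=\{1,\dots,n\}$ and $N=n(n-1)$. For $i\ne j\in[n]$, let $N_{ij}(t)$ count the interactions from $i$ to $j$ up to time $t\in[0,\tau]$. Let $Z_{ij}(t)\in\mathbb R^p$ be a predictable external covariate, where $p$ is fixed. A parameter is a triple $\theta=(\alpha,\beta,\gamma)\in\mathbb R^n\times\mathbb R^n\times\mathbb R^p$ with $\beta_n=0$, and we put $\eta=(\alpha,\beta)$ and
$$\pi_{ij}(s;\theta)=\alpha_i+\beta_j+Z_{ij}(s)^\top\gamma .$$
Under the model, $(N_{ij})_{i\neq j}$ is a multivariate counting process with intensities
$$\lambda_{ij}(t)=\exp\{\pi_{ij}(t;\theta^*(t))\},$$
where $\theta^*(t)$ is the true parameter at time $t$. We denote the compensated processes by $\mathcal M_{ij}(t)=N_{ij}(t)-\int_0^t\lambda_{ij}(s)\,ds$.

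## 3 Local estimating equations

Let $\mathcal K_h(x)=h^{-1}\mathcal K(x/h)$ for a kernel $\mathcal K$, and let $h_1,h_2$ be bandwidths. For a fixed time $t$ and $i,j\in[n]$, define
$$
\begin{aligned}
F_i(\theta)&=\frac1{n-1}\sum_{j:\,j\ne i}\int\mathcal K_{h_1}(s-t)\{dN_{ij}(s)-e^{\pi_{ij}(s;\theta)}ds\},\\
F_{n+j}(\theta)&=\frac1{n-1}\sum_{i:\,i\ne j}\int\mathcal K_{h_1}(s-t)\{dN_{ij}(s)-e^{\pi_{ij}(s;\theta)}ds\},\\
Q(\theta)&=\frac1N\sum_{i\ne j}\int\mathcal K_{h_2}(s-t)Z_{ij}(s)\{dN_{ij}(s)-e^{\pi_{ij}(s;\theta)}ds\}.
\end{aligned}
$$
The estimator $\widehat\theta(t)$ solves
$$F_1(\theta)=\dots=F_{2n}(\theta)=0,\qquad Q(\theta)=0.\tag{1}$$
Chen et al. (2023) omit $F_{2n}$. Including it does not change the solutions, because
$$\sum_{i=1}^nF_i(\theta)=\sum_{j=1}^nF_{n+j}(\theta)\quad\text{for all }\theta.\tag{2}$$

## 4 Theoretical properties

We write $|\cdot|$ for the Euclidean norm on $\mathbb R^p$ and $\|\cdot\|_\infty$ for the maximum norm. Since $p$ is fixed, the choice of norm on $\mathbb R^p$ affects only constants. Estimation takes place on $[a,b]$, and $I\subset[0,\tau]$ is a fixed compact interval containing $[a,b]$ in its interior.

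The information for $\gamma$ after eliminating $\eta$ is the symmetric matrix $H_n(t)$ given by
$$g^\top H_n(t)g=\min_{u,v\in\mathbb R^n}\frac1N\sum_{i\ne j}\lambda_{ij}(t)\{u_i+v_j+Z_{ij}(t)^\top g\}^2,\qquad g\in\mathbb R^p.\tag{3}$$
This is the variational form of the Schur complement $V_{\gamma,\gamma}-V_{\gamma,\eta}V_{\eta,\eta}^{-1}V_{\eta,\gamma}$ of Chen et al. (2023). The blocks are evaluated at time $t$, as they are there, and the sign is chosen to make the matrix nonnegative.

**Condition 1.** Almost surely, $|Z_{ij}(t)|\le\kappa_n$ for all $i\ne j$ and $t\in I$, where $\kappa_n\ge1$.

**Condition 2.** The function $\theta^*$ is twice continuously differentiable on $I$. For $l=0,1,2$, the derivative $\gamma^{*(l)}$ is bounded uniformly in $n$, and almost surely
$$\max_{i\neq j}\sup_{t\in I}\big|\alpha_i^{*(l)}(t)+\beta_j^{*(l)}(t)+Z_{ij}(t)^\top\gamma^{*(l)}(t)\big|\le q_n .$$

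**Condition 3.** There is a constant $\varsigma>0$ such that, for all large $n$ and all $t\in[a,b]$, the smallest eigenvalue of $\mathbb E H_n(t)$ is at least $\varsigma$.

**Condition 4.** The kernel $\mathcal K$ is a symmetric probability density supported on $[-1,1]$.

**Condition 5.** As $n\to\infty$, we have $nh_1^2\to\infty$, $nh_2\to\infty$, $ne^{2q_n}h_1^5\to0$, $ne^{q_n}h_2^{5/2}\to0$ and $h_2=O(h_1^2)$.

**Condition 6.**

(i) The kernel $\mathcal K$ has bounded variation.

(ii) Almost surely, every $Z_{ij}$ is Lipschitz on $I$ with constant $L_n\ge1$.

(iii) For disjoint $A,B\subset[n]$, the families of processes $\{Z_{ij}:i,j\in A\}$ and $\{Z_{ij}:i,j\in B\}$ are independent.

Conditions 1–5 are those of Chen et al. (2023), read as their proof uses them. The bounds hold slightly beyond $[a,b]$, where the kernel windows reach, and the limit of $\mathbb EH_n(t)$ in their Condition 3 is uniform in $t$. We need neither the existence of that limit nor its continuity in $\gamma$.

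Condition 6 replaces three assumptions made in the course of their proof. The proof of their Lemma 4 uses a bounded derivative of $\mathcal K$, which implies (i). The proofs of their Lemmas 4 and 5 expand kernel averages of functions of $Z_{ij}(s)$ to second order. This presupposes smooth paths, and no constant depending on $n$ is allowed for them, which corresponds to bounded $L_n$ in (ii). Their Lemma 4 also treats different pairs as independent, which implies (iii). Part (iii) covers deterministic covariates and covariates built from independent node attributes as well. Section 4.2 shows that none of the three parts can be deleted.

### 4.1 Consistency

Fix any constant $R$ with $R\ge1+\sup_{t\in I}|\gamma^*(t)|$ for all $n$, and define
$$\mathcal C(t)=\Big\{\theta:\ \max_{i\ne j}|\pi_{ij}(t;\theta)|\le q_n+1,\ |\gamma|\le R\Big\},\qquad \epsilon_n=\sqrt{\frac{\log(nh_1)}{nh_1}}.$$
The set $\mathcal C(t)$ is convex. For large enough $R$, it contains the parameter region used in Lemmas 4–6 of Chen et al. (2023).

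**Theorem 1.** *Assume Conditions 1–6 and*
$$L_n^2\kappa_n^2e^{5q_n}\epsilon_n\to0.\tag{4}$$
*There is a constant $C$ such that the following holds with probability tending to one. For every $t\in[a,b]$, equation (1) has exactly one solution $\widehat\theta(t)$ in $\mathcal C(t)$, and*
$$\|\widehat\eta(t)-\eta^*(t)\|_\infty\le CL_n\kappa_n^2e^{5q_n}\epsilon_n,\qquad |\widehat\gamma(t)-\gamma^*(t)|\le CL_n\kappa_ne^{3q_n}\epsilon_n.\tag{5}$$

If $L_n^2=O(\kappa_n)$, the left side of (4) is $O(\kappa_n^3e^{5q_n}\epsilon_n)$. Comparing exponents therefore gives Theorem 1 of Chen et al. (2023).

**Corollary 1.** *Assume Conditions 1–6 with $L_n$ bounded or, more generally, with $L_n^2=O(\kappa_n)$. If $(q_n+1)e^{19q_n}\kappa_n^3\epsilon_n\to0$, then with probability tending to one $\widehat\theta(t)$ exists for all $t\in[a,b]$, and*
$$
\begin{aligned}
\sup_{t\in[a,b]}\|\widehat\eta(t)-\eta^*(t)\|_\infty&=O_p\big((q_n+1)e^{13q_n}\kappa_n^3\epsilon_n\big),\\
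\sup_{t\in[a,b]}\|\widehat\gamma(t)-\gamma^*(t)\|_\infty&=O_p\Big((q_n+1)e^{7q_n}\kappa_n^2\epsilon_n+\frac1{n^2h_2}\Big).
\end{aligned}
$$

**Remark 1.** For bounded $L_n$, hypothesis (4) says only that the bounds in (5) tend to zero. Existence of the estimator thus needs no stronger growth condition than consistency, in contrast with Remark 1 of Chen et al. (2023).

**Remark 2.** The convention $\kappa_n\ge1$ loses nothing in Corollary 1. If the covariates are bounded by some $\kappa_n'<1$, then taking $u=v=0$ in (3) gives $(\kappa_n')^2e^{q_n}\ge\varsigma$. Hence $e^{5q_n}=O((\kappa_n')^3e^{13q_n})$ and $e^{3q_n}=O((\kappa_n')^2e^{7q_n})$. Theorem 1 with $\kappa_n=1$ then gives the corollary with $\kappa_n'$.

### 4.2 Examples

Throughout this subsection, $p=1$, $z_{ij}=(-1)^{i+j}$, $\beta_j^*=0$, and $t_0\in(a,b)$ is fixed. We take $h_1=n^{-c}$ with $1/5<c<1/3$ and $h_2=h_1^2$, so that $\epsilon_n=o(h_1)$. The kernel is smooth unless stated otherwise.

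Conditions 1–5 hold in each example, with bounded $q_n$ and $\kappa_n$. For Condition 3, note that the average of $(z_{ij}-z_{il}-z_{kj}+z_{kl})^2$ over distinct nodes tends to $4$, and apply (A.4) below. The first three examples each violate one part of Condition 6.

**Example 1** (kernel). Let $\mathcal K(x)=|x|^{-1/2}/4$ for $0<|x|\le1$, $Z_{ij}=z_{ij}$ and $\theta^*=0$. As $t$ approaches an event time of $N_{ij}$, the smoothed count in $F_i$ tends to infinity. Solutions of (1) therefore cannot stay bounded on $[a,b]$.

**Example 2** (covariate paths). Let $Z_{ij}(s)=z_{ij}+1\{s>t_0\}$, $\alpha_i^*(s)=s-t_0$ and $\gamma^*=1$. At $t=t_0$, the variable $F_1(\theta^*(t_0))$ has variance $O(1/(nh_1))$ and mean
$$\frac1{n-1}\sum_{j\ne1}e^{z_{1j}}\int\mathcal K_{h_1}(s-t_0)\,e^{1\{s>t_0\}}(e^{s-t_0}-1)\,ds\asymp h_1 .$$
Near $\theta^*(t_0)$, the function $F_1$ has a bounded Lipschitz constant for $\|\cdot\|_\infty$. Hence, with probability tending to one, every root is at distance at least a constant multiple of $h_1$ from $\theta^*(t_0)$. The rate $\epsilon_n$ fails.

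**Example 3** (dependence). Let $Z_{ij}=\xi z_{ij}$ and $\alpha_i^*=0$, where $\xi\in\{0,1\}$ is a single fair coin. On $\{\xi=0\}$ the law of the data does not involve $\gamma^*$, so no estimator is consistent.

The last example satisfies all six conditions. It concerns the sharpness of the bound for $\widehat\gamma$.

**Example 4** (rate). Let $Z_{ij}=1+z_{ij}$, $\gamma^*=0$ and $e^{\alpha_i^*(s)}=1+(s-t_0)^2$. Put $\widehat\pi_{ij}=\pi_{ij}(t_0;\widehat\theta(t_0))$ and $\mu_2=\int x^2\mathcal K(x)\,dx$. The equation $Q-n^{-1}\sum_{i\le n}F_i=0$ at $t_0$ reads
$$\frac1N\sum_{i\ne j}z_{ij}e^{\widehat\pi_{ij}}=\frac1N\sum_{i\ne j}\int\{Z_{ij}\mathcal K_{h_2}(s-t_0)-\mathcal K_{h_1}(s-t_0)\}\,dN_{ij}(s).$$
The row and column sums of $(z_{ij})$ are bounded, and $\max_{i\neq j}|\widehat\pi_{ij}|=O_p(\epsilon_n)$ by Theorem 1. Expanding the exponential, the left side equals $\widehat\gamma(t_0)+O_p(\epsilon_n^2)$. The right side has mean $-\mu_2h_1^2+O(h_2^2+1/n)$ and standard deviation $O(1/(nh_1))$. Thus
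$$\widehat\gamma(t_0)=-\mu_2h_1^2+O_p(\epsilon_n^2),\qquad\text{where }\epsilon_n^2=o(h_1^2).$$
As $c$ decreases to $1/5$, the exponents of $n$ in $h_1^2$ and in $\epsilon_n$ both tend to $-2/5$. So the power of $nh_1$ in the bound for $\widehat\gamma$ cannot be improved under Condition 5.

## 5 Discussions

The consistency theorem for the degree-corrected Cox model reduces to a bound on the estimating function at the truth and a deterministic stability inequality. The latter uses only that the derivative of the intensity is bounded above and below and changes slowly across the kernel window.

We have not reproved the central limit theorems of Chen et al. (2023), and Example 4 shows that the one for $\widehat\gamma$ needs to be amended. In that example, the centering term and the standard deviation in their Theorem 2 are both $O(1/(nh_1))$, whereas the error has the larger order $h_1^2$. The discrepancy comes from smoothing $F$ and $Q$ with different bandwidths. A limit theorem that accounts for this bias is a natural next problem.

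# Supplementary Material

## A Preliminaries

We assume the hypotheses of Theorem 1, take $n$ large, and drop the subscript from $q_n,\kappa_n,L_n,\epsilon_n$. The letter $C$ denotes positive constants that do not depend on $n$, $t$ or the nodes.

Condition 5 gives $h_2\le h_1$, $e^qh_1^2\le\epsilon$, $\epsilon\ge n^{-2/5}$ and $\log n\le2\log(nh_1)$. Both $(L\kappa e^{3q}h_1)^2$ and $(L\kappa^5e^{3q}/n)^{2/5}$ are therefore at most $L^2\kappa^2e^{5q}\epsilon$. By (4),
$$L\kappa e^{3q}h_1\to0,\qquad L\kappa^5e^{3q}/n\to0.\tag{A.1}$$

We quote one fact about counting processes (Brémaud, 1981, Chapter VI, Theorem T2). For bounded predictable processes $f_{ij}$,
$$\mathcal E(s)=\exp\Big\{\sum_{i\ne j}\int_{s_0}^sf_{ij}\,dN_{ij}-\sum_{i\ne j}\int_{s_0}^s(e^{f_{ij}}-1)\lambda_{ij}\,dr\Big\},\qquad s\ge s_0,$$
is a nonnegative supermartingale starting at one. In particular, $\mathbb P(\sup_s\mathcal E(s)\ge n^3)\le n^{-3}$.

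Suppose that $M=\sum\int f_{ij}\,d\mathcal M_{ij}$ is a sum over $m$ pairs with $|f_{ij}|\le1$. Let $[s_0,s_1]\subset I$ have length at most $h$, where $mh\ge\log n$. Apply the quoted fact to $\pm\upsilon f_{ij}$ with $\upsilon=\sqrt{\log n/(mh)}$. Since $\lambda_{ij}\le e^q$ and $e^y-1-y\le y^2$ for $|y|\le1$, we have $\log\mathcal E(s)\ge\pm\upsilon\{M(s)-M(s_0)\}-e^q\log n$ on $[s_0,s_1]$. Hence
$$\mathbb P\Big(\sup_{s_0\le s\le s_1}|M(s)-M(s_0)|>4e^q\sqrt{mh\log n}\Big)\le2n^{-3}.\tag{A.2}$$

For $d=(u,v,g)\in\mathbb R^n\times\mathbb R^n\times\mathbb R^p$ and a given time $t$, we write
$$x_{ij}(s)=u_i+v_j+Z_{ij}(s)^\top g,\qquad \|x\|^2=\frac1N\sum_{i\ne j}x_{ij}(t)^2,$$
$$\|u\|^2=\frac1n\sum_{i=1}^nu_i^2,\qquad \ell=\|u\|+\|v\|+\kappa|g| .$$
The first lemma says that the linear predictor $x$ controls its coefficients.

**Lemma 1.** *With probability tending to one, for all $t\in[a,b]$ and all $d$ with $\sum_jv_j=0$,*
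$$|g|\le Ce^{q/2}\|x\|,\qquad \ell\le C\kappa e^{q/2}\|x\|.\tag{A.3}$$

*Proof.* Put $Z_{ii}=0$ and $D_{ijkl}=Z_{ij}-Z_{il}-Z_{kj}+Z_{kl}$. Let $T(t)$ be the average of $D_{ijkl}(t)D_{ijkl}(t)^\top$ over quadruples of distinct nodes. The node effects cancel in $x_{ij}-x_{il}-x_{kj}+x_{kl}=D_{ijkl}^\top g$, so
$$g^\top T(t)g\le16\|x\|^2.\tag{A.4}$$
We bound $T(t)$ from below. In (3), choose $u_i=-Z_{il}^\top g$ and $v_j=(Z_{kl}-Z_{kj})^\top g$, and average over $k\ne l$. Quadruples with a repeated node make up a fraction at most $4/n$ of the terms, so
$$g^\top H_n(t)g\le e^q\{g^\top T(t)g+64\kappa^2|g|^2/n\}.$$
By Condition 3 and (A.1), all eigenvalues of $\mathbb ET(t)$ are at least $3\varsigma e^{-q}/4$.

Two random quadruples share a node with probability at most $16/n$. By Condition 6(iii), each entry of $T(t)$ therefore has variance at most $C\kappa^4/n$. The entries of $T$ and $\mathbb ET$ are $CL\kappa$-Lipschitz in $t$. Applying Chebyshev's inequality on a grid of $CL\kappa e^q$ points gives
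$$\mathbb P\Big(\sup_{t\in[a,b]}\|T(t)-\mathbb ET(t)\|_{\rm op}>\varsigma e^{-q}/4\Big)\le CL\kappa e^q\cdot\frac{\kappa^4e^{2q}}n\to0 .$$
Outside this event $g^\top T(t)g\ge\varsigma e^{-q}|g|^2/2$, and (A.4) yields the bound on $|g|$.

Finally, $\sum_jv_j=0$ implies
$$\sum_{i\ne j}(u_i+v_j)^2=(n-1)\sum_i(u_i^2+v_i^2)-2\sum_iu_iv_i\ge(n-2)\sum_i(u_i^2+v_i^2).$$
By the triangle inequality, $\|u\|+\|v\|\le2(\|x\|+\kappa|g|)$, which gives the bound on $\ell$. ∎

## B Proof of Theorem 1

Collect the estimating functions at time $t$ in
$$\Phi_t=(F_1,\dots,F_{2n},Q/\kappa)\in\mathbb R^{2n+p}.$$
We need two further lemmas. The first bounds $\Phi_t$ at the true parameter.

**Lemma 2.** *With probability tending to one, $\sup_{t\in[a,b]}\|\Phi_t(\theta^*(t))\|_\infty\le CLe^q\epsilon$.*

*Proof.* Let $\lambda_{ij}(s,r)=\exp\{\pi_{ij}(s;\theta^*(r))\}$. Each coordinate of $\Phi_t(\theta^*(t))$ has the form
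$$\frac1m\int\mathcal K_h(s-t)\,dM(s)+\frac1m\sum\int\mathcal K_h(s-t)f_{ij}(s)\{\lambda_{ij}(s,s)-\lambda_{ij}(s,t)\}\,ds,\tag{B.1}$$
where the sum is over $m$ pairs and $M=\sum\int f_{ij}\,d\mathcal M_{ij}$. For $F$, we have $(m,h)=(n-1,h_1)$ and $f_{ij}=1$. For $Q/\kappa$, we have $(m,h)=(N,h_2)$, and $f_{ij}$ is a coordinate of $Z_{ij}/\kappa$. In both cases $mh\ge nh_1/2\ge\log n$.

Cut $I$ into consecutive blocks of length $h$, the last possibly shorter. There are at most $n$ blocks. With probability at least $1-2(2n+p)n^{-2}$, the supremum in (A.2) is at most $4e^q\sqrt{mh\log n}$ for every block and every coordinate. Since $\mathcal K$ has bounded variation, integration by parts bounds the first term of (B.1) by $C/(mh)$ times the oscillation of $M$ on $[t-2h,t+2h]$. This interval meets at most six blocks. The first term is thus at most $Ce^q\sqrt{\log n/(mh)}\le Ce^q\epsilon$ in absolute value, for all $t$ at once.

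For the second term, let $s,r\in[t-h_1,t+h_1]$. The exponent $\pi_{ij}(s;\theta^*(r))$ and its first two derivatives in $r$ are $CL$-Lipschitz in $s$, and are bounded by $q$ when $s=r$. As $Lh_1\to0$, they are bounded by $q+1$ throughout. Since $(q+1)^2\le Ce^q$, the derivative $\dot\lambda_{ij}=\partial\lambda_{ij}/\partial r$ is bounded by $Ce^{2q}$ and is $CLe^{2q}$-Lipschitz in $(s,r)$. Therefore
$$\lambda_{ij}(s,s)-\lambda_{ij}(s,t)=\int_t^s\dot\lambda_{ij}(s,r)\,dr=(s-t)\dot\lambda_{ij}(t,t)+O\big(Le^{2q}(s-t)^2\big).$$
For $F$, the linear part integrates to zero by the symmetry of $\mathcal K$, leaving $O(Le^{2q}h_1^2)$. For $Q/\kappa$, the bound on $\dot\lambda_{ij}$ gives $O(e^{2q}h_2)=O(e^{2q}h_1^2)$ directly. Both are $O(Le^q\epsilon)$, because $e^qh_1^2\le\epsilon$. ∎

The next lemma is the stability inequality. It is deterministic once (A.3) holds.

**Lemma 3.** *Suppose that the event in Lemma 1 occurs. Let $t\in[a,b]$, let $\theta,\theta'\in\mathcal C(t)$, and let*
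$$J=-\int_0^1\Phi_t^{(1)}\big(\theta'+r(\theta-\theta')\big)\,dr,$$
*where $\Phi_t^{(1)}$ is the Jacobian of $\Phi_t$. Then every $d=(u,v,g)$ with $v_n=0$ satisfies*
$$|g|\le C\kappa e^{2q}\|Jd\|_\infty,\qquad \|u\|_\infty+\|v\|_\infty\le C\kappa^2e^{4q}\|Jd\|_\infty.$$

*Proof.* Put $c_{ij}(s)=\int_0^1\exp\{\pi_{ij}(s;\theta'+r(\theta-\theta'))\}\,dr$. The coordinates of $y=Jd=(y_1,\dots,y_{2n},y_0)$ are
$$
\begin{aligned}
y_i&=\frac1{n-1}\sum_{j:\,j\ne i}\int\mathcal K_{h_1}(s-t)c_{ij}(s)x_{ij}(s)\,ds,\\
y_{n+j}&=\frac1{n-1}\sum_{i:\,i\ne j}\int\mathcal K_{h_1}(s-t)c_{ij}(s)x_{ij}(s)\,ds,\\
y_0&=\frac1{\kappa N}\sum_{i\ne j}\int\mathcal K_{h_2}(s-t)Z_{ij}(s)c_{ij}(s)x_{ij}(s)\,ds .
\end{aligned}\tag{B.2}
$$
The set $\mathcal C(t)$ is convex, and for $|s-t|\le h_1$, moving from $t$ to $s$ changes each exponent by at most $RLh_1=o(1)$. For such $s$,
$$C^{-1}e^{-q}\le c_{ij}(s)\le Ce^q,\qquad |c_{ij}(s)-c_{ij}(t)|\le CLh_1e^q.\tag{B.3}$$

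Subtract the mean of $v$ from every $v_j$ and add it to every $u_i$. This leaves $x$, and hence the expressions in (B.2), unchanged. Since $v_n$ was zero, undoing the shift multiplies $\|u\|_\infty+\|v\|_\infty$ by at most $3$. We may therefore assume $\sum_jv_j=0$ and use (A.3).

Step 1. We bound $d$ in mean square. Let
$$S=\frac1n\sum_iu_iy_i+\frac1n\sum_jv_jy_{n+j}+\kappa g^\top y_0 .$$
By (A.3), $|S|\le C\ell\|y\|_\infty\le C\kappa e^{q/2}\|x\|\|y\|_\infty$. On the other hand, (B.2) gives
$$S=\frac1N\sum_{i\ne j}\int\big\{(u_i+v_j)\mathcal K_{h_1}(s-t)+Z_{ij}(s)^\top g\,\mathcal K_{h_2}(s-t)\big\}c_{ij}(s)x_{ij}(s)\,ds.\tag{B.4}$$
Freeze $Z_{ij}$, $c_{ij}$ and $x_{ij}$ at time $t$. Both kernels integrate to one, so the summand becomes $c_{ij}(t)x_{ij}(t)^2$.

By (B.3) and Condition 6(ii), freezing changes $c_{ij}x_{ij}$ by at most $CLh_1e^q(|x_{ij}(t)|+|g|)$, and it changes $Z_{ij}^\top g$ by at most $Lh_1|g|$. Thus it changes the summand by at most
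$$CLh_1e^q\,(|x_{ij}(t)|+|g|)\,(|u_i|+|v_j|+\kappa|g|).$$
The Cauchy–Schwarz inequality and (A.3) now give
$$S\ge C^{-1}e^{-q}\|x\|^2-CLh_1e^q(\|x\|+|g|)\,\ell\ge\big(C^{-1}-CL\kappa e^{3q}h_1\big)e^{-q}\|x\|^2.$$
By (A.1), the last bracket is bounded away from zero. Comparing the two bounds on $S$ yields $\|x\|\le C\kappa e^{3q/2}\|y\|_\infty$. By (A.3) again,
$$|g|\le C\kappa e^{2q}\|y\|_\infty,\qquad \ell\le C\kappa^2e^{2q}\|y\|_\infty.$$

Step 2. We bound each coordinate. In the formula for $y_i$ in (B.2), the coefficient of $u_i$ is at least $C^{-1}e^{-q}$ by (B.3). The remaining terms total at most $Ce^q(\|v\|+\kappa|g|)$ in absolute value. Hence
$$|u_i|\le Ce^q(\|y\|_\infty+e^q\ell)\le C\kappa^2e^{4q}\|y\|_\infty.$$
The formula for $y_{n+j}$ bounds $|v_j|$ in the same way. ∎

*Proof of Theorem 1.* Work on the intersection of the events in Lemmas 1 and 2, and fix $t\in[a,b]$. Consider the compact ball
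$$B=\big\{\theta:\ \|\alpha-\alpha^*(t)\|_\infty+\|\beta-\beta^*(t)\|_\infty+\kappa|\gamma-\gamma^*(t)|\le1\big\}\subset\mathcal C(t),$$
and let $\widehat\theta$ minimize $\|\Phi_t\|_\infty$ over $B$. By minimality and Lemma 2,
$$\|\Phi_t(\widehat\theta)-\Phi_t(\theta^*(t))\|_\infty\le2\|\Phi_t(\theta^*(t))\|_\infty\le CLe^q\epsilon .$$
In the notation of Lemma 3, $J(\theta-\theta')=\Phi_t(\theta')-\Phi_t(\theta)$. Applying that lemma with $\theta=\widehat\theta$ and $\theta'=\theta^*(t)$ gives (5). By (4), it follows that $\widehat\theta$ lies in the interior of $B$.

We next show that $\widehat\theta$ solves (1). By (2), $\Phi_t$ takes values in a linear hyperplane of $\mathbb R^{2n+p}$. This hyperplane has dimension $2n-1+p$, the same as the parameter space. Lemma 3 with $\theta=\theta'=\widehat\theta$ shows that $\Phi_t^{(1)}(\widehat\theta)$ is injective, so it maps onto the hyperplane. Choose $d$ with $\Phi_t^{(1)}(\widehat\theta)d=-\Phi_t(\widehat\theta)$. As $r\downarrow0$,
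$$\Phi_t(\widehat\theta+rd)=(1-r)\Phi_t(\widehat\theta)+o(r).$$
This contradicts minimality unless $\Phi_t(\widehat\theta)=0$.

Finally, if $\theta,\theta'\in\mathcal C(t)$ both solve (1), then $J(\theta-\theta')=0$, and Lemma 3 gives $\theta=\theta'$. Neither the events nor the constants depend on $t$, so all conclusions hold simultaneously on $[a,b]$. ∎
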